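\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\win}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Wave equations with degenerate noise coefficients]{Stochastic wave equations with degenerate H\"older noise coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the one-dimensional stochastic wave equation
\[
\partial_t^2u=\partial_x^2u+\sigma(u)\dot W
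\]
driven by space-time white noise, with solutions understood in the classical two-parameter sense. We prove weak existence and uniqueness for every $\sigma$ of linear growth that is locally H\"older continuous of order greater than $1/2$ and does not vanish at the initial displacement. No ellipticity is assumed. The result extends to a fractional Sobolev class which contains $\sigma(u)=(u^+)^\gamma$ for every $\gamma\in(0,1)$, as well as the Wright-Fisher coefficient.

The proof couples an arbitrary solution with a finite difference scheme by rotating the noise along each characteristic. The cost of the rotation depends only on the noise variance carried by dyadic intervals. We show that the square roots of these variances are Lipschitz functions of a shift of the solution, also where $\sigma$ vanishes, because the occupation density along a characteristic has a H\"older continuous square root.
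\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
This paper concerns the stochastic partial differential equation (SPDE)
\begin{equation}\label{eq:SPDE}
\begin{cases}
\partial_t^2u(t,x)=\partial_x^2u(t,x)+\sigma(u(t,x))\dot W_{t,x},& t>0,\ x\in\R,\\
u(0,x)=f(x),\quad \partial_tu(0,x)=g(x),& x\in\R.
\end{cases}
\end{equation}
The noise $\dot W$ is white in space and time, $f$ is locally Lipschitz, and $g$ is a locally bounded Borel function.

Our aim is to prove that \eqref{eq:SPDE} determines the law of $u$ whenever $\sigma$ is H\"older continuous of order greater than $1/2$ and $\sigma(f(x))\ne0$ for all $x$. Nothing else is asked of the zero set of $\sigma$. For instance, the result applies to
\[
\partial_t^2u=\partial_x^2u+\operatorname{dist}(u,\mathcal K)^{2/3}\,\dot W
\]
for any nonempty closed set $\mathcal K$ that misses the range of $f$. The wave equation has no maximum principle, so the condition on $f$ does not keep the solution away from $\mathcal K$.

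For Lipschitz $\sigma$, the theory of \eqref{eq:SPDE} is classical \cite{CN88,Wal86}. In characteristic coordinates, \eqref{eq:SPDE} is the stochastic differential equation in the plane studied by Cairoli \cite{Cai72}. Weak solutions of such equations with continuous coefficients were constructed by Yeh \cite{Yeh85}.

Uniqueness beyond the Lipschitz case is better understood for other equations. For $\mathrm dX=\sigma(X)\dd B$, the theorem of Yamada and Watanabe \cite{YW71} covers every $1/2$-H\"older coefficient, whatever its zeros. For the stochastic heat equation, Mytnik and Perkins \cite{MP11} proved the corresponding theorem for exponents above $3/4$; see \cite{LXY26a} for the endpoint and \cite{MMP14} for counterexamples below it. Below $3/4$, uniqueness in law is known for elliptic coefficients \cite{Han26a,Han26b}, and for nonnegative solutions with particular degenerate coefficients \cite{Myt98,LXY26b,Con26}. The duality and comparison arguments of \cite{Myt98,LXY26b} rely on the positivity of the heat semigroup.

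For the wave equation, two works are closest to ours. Gomez, Lee, Mueller, Neuman and Salins \cite{GLMNS17} took up the uniqueness problem for \eqref{eq:SPDE} with a degenerate H\"older coefficient, and as a first step treated the ordinary equation $\ddot X=|X|^\gamma\dot B$. They found that uniqueness holds for $\gamma>1/2$ away from the initial state $(0,0)$, and fails from that state for every $\gamma\in(0,1)$. Han \cite{Han24} proved uniqueness in law for the stochastic wave equation when $\sigma$ is uniformly elliptic and H\"older continuous of order greater than $3/4$. His proof uses the generalized coupling method of \cite{KS20}, in which Girsanov's theorem requires division by $\sigma$. This leaves the following question: \emph{is there a uniqueness theorem of Yamada-Watanabe type for the wave equation, valid for a whole H\"older class and with no ellipticity?}

We answer this question for uniqueness in law. The mechanism is a form of regularization by noise. As soon as the noise has acted, the solution oscillates like a Brownian motion along every characteristic, and these oscillations travel into the regions where $\sigma$ vanishes. Averaging along such paths is known to regularize drifts \cite{Dav07,CG16}, and it was applied to $\sigma^2$ in \cite{BH23} to construct weak solutions of singular stochastic differential equations. To obtain uniqueness we need two more things: a coupling that sees only averages of $\sigma^2$, and an estimate for the \emph{square roots} of these averages.

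\subsection{Main results}\label{sec:main}
We work in the coordinates $a=(t+x)/\sqrt2$ and $b=(t-x)/\sqrt2$, and from now on write $u(z)=u(a,b)$. The half-plane $t\ge0$ becomes $\mathbb H=\{a+b\ge0\}$, and the backward light cone of $z=(a,b)$ becomes
\[
C(z)=\{(a',b')\in\mathbb H: a'\le a,\ b'\le b\}.
\]
By d'Alembert's formula, the free wave with data $(f,g)$ is $u^0(a,b)=F(a)+G(b)$ with $F$ and $G$ locally Lipschitz.

A \emph{solution} of \eqref{eq:SPDE} is a continuous random field $u$ on $\mathbb H$, together with a white noise $W$ on $\mathbb H$, with the following two properties.
\begin{itemize}
\item[(S1)] For every $a$, the restriction of $W$ to $\{a'>a\}$ is independent of the $\sigma$-field $\F^1_a$ generated by the restrictions of $u$ and $W$ to $\{a'\le a\}$. The same holds in the second coordinate, with $\sigma$-fields $\F^2_b$.
\item[(S2)] For every $z\in\mathbb H$, almost surely,
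\begin{equation}\label{eq:mild}
u(z)=u^0(z)+\frac12\int_{C(z)}\sigma(u)\dd W.
\end{equation}
\end{itemize}
For continuous $\sigma$, the integral is the limit in probability of Riemann sums over small squares, with the integrand evaluated at the lower left corners. It is therefore a Walsh integral \cite{Wal86} for each of the two filtrations. \emph{Weak existence} means that a solution exists on some probability space. \emph{Weak uniqueness} means that all solutions induce the same law on $\mathcal C(\mathbb H)$.

Our assumptions are as follows.
\begin{itemize}
\item[(A1)] $\sigma$ is continuous and $|\sigma(y)|\le C(1+|y|)$.
\item[(A2)] There are $\theta\in(1/2,1)$ and a Borel function $m:\R\to[0,\infty]$ in $L^2_{\mathrm{loc}}$ such that
\begin{equation}\label{eq:haj}
|\sigma(y)-\sigma(y')|\le|y-y'|^\theta\big(m(y)+m(y')\big),\qquad 0<|y-y'|\le1.
\end{equation}
\item[(A3)] For every $x\in\R$, we have $\sigma(f(x))\ne0$, and $m$ is bounded near $f(x)$.
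\end{itemize}
Condition \eqref{eq:haj} is a fractional version of Haj\l asz's description of Sobolev functions \cite{Haj96}.

\begin{theorem}\label{thm:main}
Under \textup{(A1)--(A3)}, weak existence and weak uniqueness hold for \eqref{eq:SPDE}. In particular, they hold whenever $\sigma$ has linear growth, is locally H\"older continuous of order greater than $1/2$, and satisfies $\sigma(f(x))\ne0$ for all $x\in\R$.
\end{theorem}

\begin{remark}
Property (S1) is the non-anticipation condition of the two-parameter calculus \cite{CW75}. It holds whenever each $u(z)$ is a function of the noise in $C(z)$, and it passes to weak limits. We make no claim about fields that are non-anticipating only with respect to the time $t$. We also do not address pathwise uniqueness, or whether the exponent $1/2$ can be lowered. In view of \cite{GLMNS17}, some condition on the initial data is to be expected.
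\end{remark}

\subsection{Examples}
\subsubsection{Examples with arbitrary zero sets}
A locally $\theta$-H\"older function satisfies (A2) with a locally bounded $m$, so that (A3) reduces to $\sigma(f(x))\ne0$. Such a function may be nowhere differentiable, may change sign, and may vanish on intervals or on a Cantor set of positive measure.

\subsubsection{Examples with cusps}
Let $\gamma\in(0,1)$, and let $\sigma(y)=c_+(y^+)^\gamma+c_-(y^-)^\gamma$ with $c_+\ne0$. Choose $\theta$ with $\gamma\vee\frac12<\theta<(\gamma+\frac12)\wedge1$. Then (A2) holds with $m(y)=C|y|^{\gamma-\theta}$, so Theorem \ref{thm:main} applies to every $f>0$, however small $\gamma$ is. In the same way it applies to the Wright-Fisher coefficient $\sigma(y)=\sqrt{(y(1-y))^+}$ when $0<f<1$.

More generally, every continuous $\sigma\in H^\theta_{\mathrm{loc}}$ satisfies (A2) with
\[
m(y)^2=\int_{y-1}^{y+1}\frac{|\sigma(y)-\sigma(x)|^2}{|y-x|^{1+2\theta}}\dd x.
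\]
To see this, average the bound $|\sigma(y)-\sigma(x)|+|\sigma(x)-\sigma(y')|$ over $x$ between $y$ and $y'$, and use the Cauchy-Schwarz inequality.

\subsection{The coupling}\label{sec:coupling}
We regard $a$ as time. In a short time step, $u(a,\cdot)$ receives an almost Gaussian increment, which is a Brownian motion in $b$ run with a clock proportional to $\int\sigma(u(a,b))^2\dd b$. Two such increments can be close in law although the two functions $\sigma(u(a,\cdot))$ are far apart in $L^2$. The next result makes this quantitative.

Let $\D_j$ be the partition of $[0,1)$ into $2^j$ dyadic intervals. Let $\Pi_j$ be the operator that averages over these intervals, and put $\Pi_{-1}=0$. Fix $n$, let $N=2^n$, and index the vectors of $\R^N$ by $l=0,\dots,N-1$. We identify the index $l$ with the interval $[l/N,(l+1)/N)$. For a function $h$ that is constant on each of these intervals, set
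\[
\|h\|_*^2=\sum_{j=0}^n2^{j/2}\|(\Pi_j-\Pi_{j-1})h\|_2^2 .
\]
For $s,\xi\in\R^N$, let $S(s,\xi)$ be the function equal to $\sum_{l'<l}s_{l'}\xi_{l'}$ on the $l$-th interval. Write $s_J$ for the vector that agrees with $s$ on $J$ and is zero elsewhere, and define
\[
H_j(s,s')^2=\sum_{J\in\D_j}\big(|s_J|-|s'_J|\big)^2,\qquad 0\le j\le n.
\]
Thus $H_j$ is the Hellinger distance between the two clocks at resolution $2^{-j}$. By the triangle inequality it is nondecreasing in $j$.

\begin{proposition}\label{prop:coupling}
There is a Borel map $(s,s')\mapsto O(s,s')$ into the orthogonal group of $\R^N$ such that, for a standard Gaussian vector $\xi$,
\[
\Big(\E\big\|S(s',O(s,s')\xi)-S(s,\xi)\big\|_*^2\Big)^{1/2}\le C\sum_{j=0}^n2^{-j/4}H_j(s,s').
\]
The constant $C$ is universal.
\end{proposition}

Minimizing the left side over rotations gives the Wasserstein distance between two Gaussian laws \cite{OP82}. Our bound for it is a dyadic construction in the spirit of \cite{KMT75}. What matters here is that it needs no lower bound on $s$ or $s'$.

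\subsection{Organization of the paper}
Section \ref{sec:scheme} introduces the finite difference scheme, states the averaging estimate (Proposition \ref{prop:avg}) and the convergence result (Proposition \ref{prop:conv}), and deduces weak uniqueness. The averaging estimate is proved in Section \ref{sec:char}. Section \ref{sec:conv} contains the proofs of Propositions \ref{prop:coupling} and \ref{prop:conv}, and Section \ref{sec:exist} that of weak existence. A moment bound is left to the Appendix.

\section{Comparison with a finite difference scheme}\label{sec:scheme}

\subsection{The construction of the scheme}
It is enough to determine the law of $u$ on one backward cone. After a translation and a dilation, which multiply $\sigma$ by a constant, we may take this cone to be
\[
D=\{(a,b)\in[0,1]^2: t(a,b)\ge0\},\qquad t(a,b):=a+b-1.
\]
We also absorb the factor $\frac12$ of \eqref{eq:mild} into $\sigma$. Extend $u$ to $[0,1]^2$ by setting $u=u^0$ outside $D$, and extend $W$ by an independent white noise. From now on $\F^1$ and $\F^2$ are generated by these extensions. Property (S1) persists, and
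\begin{equation}\label{eq:red}
u(a,b)=F(a)+G(b)+\int_{[0,a]\times[0,b]}\1_D\,\sigma(u)\dd W,\qquad (a,b)\in[0,1]^2 .
\end{equation}

Let $\delta=1/N=2^{-n}$, $a_i=i\delta$ and $b_l=l\delta$. Given independent standard normal variables $\xi'_{il}$, define recursively
\begin{equation}\label{eq:scheme}
v^n(a_i,b_l)=u^0(a_i,b_l)+\delta\sum_{i'<i,\ l'<l}\1_D(a_{i'},b_{l'})\,\sigma\big(v^n(a_{i'},b_{l'})\big)\,\xi'_{i'l'},
\end{equation}
and interpolate bilinearly. The law of $v^n$ depends only on $n$, $\sigma$ and $u^0$.

Fix $\eps>0$ with $\theta-3\eps>\frac12$, and let $\alpha=\frac12-\eps$. Then
\begin{equation}\label{eq:exponents}
\alpha+\theta>1,\qquad \alpha\theta>\tfrac14,\qquad \lambda:=\tfrac12(1-\theta+3\eps)<\tfrac14 .
\end{equation}
Let $\|w\|_{\alpha,a}$ be the sum of the supremum norm and the $\alpha$-H\"older constant of $w$ on $[0,a]\times[0,1]$.

\begin{lemma}\label{lem:mom}
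Assume \textup{(A1)}. For every $p<\infty$, the moments $\E\|u\|_{\alpha,1}^p$ and $\E\|v^n\|_{\alpha,1}^p$ are bounded by a constant depending only on $p$, $\alpha$, $u^0$ and the constant in \textup{(A1)}.
\end{lemma}

The proof is given in Appendix \ref{sec:app}.

\subsection{The averaging estimate}\label{sec:avg}
Fix a solution $u$ and a number $R\ge1+\|u^0\|_\infty$, and let
\[
\Omega_a=\{\|u\|_{\alpha,a}\le R\}\in\F^1_a .
\]
The constants $c,C>0$ may depend on $R$, $\sigma$, $m$, $u^0$, $\theta$ and $\eps$, but not on $n$.

Only the values of $\sigma$ on $[-3R,3R]$ will matter. Choose $y_-<-3R$ and $y_+>3R$ with $m(y_\pm)<\infty$. Let $\bar\sigma(y)=\sigma((y\vee y_-)\wedge y_+)$ and $\bar m=m\1_{[y_-,y_+]}+C$. If $C$ is large, the pair $(\bar\sigma,\bar m)$ satisfies \eqref{eq:haj} for all $y\ne y'$. Define the maximal functions
\[
\mathcal M_r(y)=\sup_{r'\ge r}\frac1{2r'}\int_{y-r'}^{y+r'}\bar m(x)^2\dd x,\qquad M_j=\mathcal M_{2^{-j/2}} .
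\]
They satisfy
\begin{equation}\label{eq:M}
M_j(y')\le\big(1+2^{j/2}|y-y'|\big)M_j(y),\qquad \int_{-R-1}^{R+1}M_j(y)^{1+\eps}\dd y\le C2^{j\eps}.
\end{equation}
The first bound follows by enlarging the interval. The second follows from the weak-type Hardy-Littlewood inequality and $M_j\le C2^{j/2}$.

By (A3), the compact set $U_0$ of values of $u^0$ on the segment $\{t=0\}$ has a neighborhood $U$ on which
\begin{equation}\label{eq:U}
|\sigma|\ge c,\qquad \bar m\le C,\qquad \sup_{r>0}\mathcal M_r\le C.
\end{equation}
Choose $t_0\in(0,1)$ so that every point within $3Rt_0^\alpha$ of $U_0$ lies in $U$, and choose $j_0$ with $2^{-j_0}\le t_0/2$.

For an interval $J$ with left endpoint $b_J$, put $t_J(a)=t(a,b_J+|J|)$ and
\[
p_J(a,y)=\Big(\int_J\1_D(a,b)\,\bar\sigma\big(u(a,b)+y\big)^2\dd b\Big)^{1/2}.
\]
Note that $p_J(a,\cdot)=0$ when $t_J(a)\le0$. The following estimate is the heart of the proof.

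\begin{proposition}\label{prop:avg}
There are $\F^1_a$-measurable variables $K(a)\ge0$, with $\sup_a\E K(a)^p<\infty$ for all $p$, such that the following holds almost surely on $\Omega_a$. For all $j\ge j_0$, $J\in\D_j$ and $y,y'\in\R$,
\begin{multline*}
|p_J(a,y)-p_J(a,y')|^2\le K(a)\,2^{-j(\theta-\eps)}|y-y'|^2\\
\times\begin{cases}
M_j\big(u(a,b_J)+y\big)&\text{if } t_J(a)\ge t_0,\\
t_J(a)^{\theta-1}&\text{if } 0<t_J(a)<t_0\text{ and }|y|\le2Rt_0^\alpha .
\end{cases}
\end{multline*}
\end{proposition}

Together with Proposition \ref{prop:coupling}, it gives the convergence of the scheme to any prescribed solution.

\begin{proposition}\label{prop:conv}
For every solution $u$, the fields $v^n$ can be realized on the probability space of $u$ in such a way that $\|v^n-u\|_\infty\to0$ in probability.
\end{proposition}

\begin{proof}[Proof of the weak uniqueness part of Theorem \ref{thm:main}]
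By Proposition \ref{prop:conv}, the law of any solution on $D$ is the weak limit of the laws of $v^n$. These laws do not depend on the solution. Since $D$ represents an arbitrary cone, the law on $\mathcal C(\mathbb H)$ is unique.
\end{proof}

\section{Analysis along the characteristics}\label{sec:char}

\subsection{The square root of the occupation density}
For Brownian motion, the Ray-Knight theorems \cite[Chapter XI]{RY99} express the square root of the local time through Bessel processes. We need the resulting H\"older continuity for processes with a random volatility.

\begin{lemma}\label{lem:occ}
Let $A\ge1$. Let $(X_s)_{s\in[0,1]}$ be a continuous semimartingale with $X_0=0$ whose finite variation part is $A$-Lipschitz. Suppose that $\mathrm d\langle X\rangle_s=\rho_s\dd s$ with $\rho$ continuous and adapted, and let $\Gamma\le\infty$ be the $\frac14$-H\"older constant of $\rho$. Then there is a random variable $Z\ge1$, whose $p$-th moment is bounded in terms of $p$, $A$ and $\alpha$ for every $p$, with the following property. Almost surely on the event
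\[
\{A^{-1}\le\rho\le A\text{ on }[0,1]\}\cap\{\Gamma<\infty\},
\]
the occupation measure of $X$ has a density $\phi^2$, where $\phi\ge0$ vanishes outside $[-Z,Z]$ and has $\alpha$-H\"older constant at most $(1+\Gamma)Z$.
\end{lemma}

\begin{proof}
\emph{Step 1.}
Stop $X$ when $\rho$ leaves $[A^{-1},A]$. This changes nothing on the event in question. By Girsanov's theorem we may remove the drift, since the density and its inverse have moments bounded in terms of $A$.

After a time change, the stopped process becomes a Brownian motion $B$ on an interval $[0,T]$ with $T\le A$. We continue $B$ beyond $T$ and denote its local times by $L^x$. The occupation density of the stopped process is the continuous function
\[
\Lambda(x)=\int_0^T\psi\dd L^x .
\]
Here $\psi$ is the time change of $1/\rho$, kept constant after $T$; if $\rho_0\notin[A^{-1},A]$, take $\psi=1$. It is adapted, takes values in $[A^{-1},A]$, and has $\frac14$-H\"older constant at most $A^3\Gamma$.

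\emph{Step 2.}
Fix $x<x'$ with $w=x'-x\le1$. Let $T_0=0$, and let $T_1$ be the hitting time of $x$. For $i\ge1$, let $T_{i+1}$ be the first return to $x$ that follows the first visit to $x'$ after $T_i$. Let $w\ell_i$ and $w\ell_i'$ be the local times gained at $x$ and at $x'$ during $[T_i,T_{i+1}]$, and put $\zeta_i=((T_{i+1}-T_i)\wedge A)^{1/4}$.

For $i\ge1$, the triple $(\ell_i,\ell_i',\zeta_i)$ is independent of the past at time $T_i$. Both $\ell_i$ and $\ell'_i$ are exponential with mean $2$. By scaling, $\E\zeta_i\le Cw^{1/2}$, because Brownian hitting times have a finite moment of order $\frac14$. Moreover $\ell_0=0$, and $\ell_0'$ is dominated by an exponential variable with mean $2$.

Let $\kappa=\eps/2$. Let $Y\ge1\vee\ell_0'$ be the smallest number such that, for all $k\ge1$,
\begin{align*}
\Big|\sum_{i=1}^k\psi(T_i)(\ell_i-\ell_i')\Big|&\le Yk^{1/2+\kappa}, &\ell_k+\ell_k'&\le Yk^\kappa,\\
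\sum_{i=1}^k\zeta_i&\le Y(1+kw^{1/2}), & k&\le Y\Big(1+\sum_{i=1}^k\ell_i\Big).
\end{align*}
All moments of $Y$ are bounded uniformly in $x$ and $x'$. For the first line, sum high moments over $k$, using the Burkholder inequality for the martingale on the left. For the second line, note that $\zeta_i\le A^{1/4}$ and $\E e^{-\ell_i}=\frac13$. Hence $\exp(\sum_{i=1}^k\zeta_i-Ckw^{1/2})$ and $\exp(k-\sum_{i=1}^k\ell_i)$ are supermartingales, and the maximal inequality applies.

\emph{Step 3.}
Let $k$ be the number of $i\ge1$ with $T_{i+1}\le T$, and let $\bar k=k+1$. Freezing $\psi$ on each complete cycle gives
\begin{align*}
\frac{|\Lambda(x)-\Lambda(x')|}w
&\le\Big|\sum_{i=1}^k\psi(T_i)(\ell_i-\ell_i')\Big|+C\Gamma\sum_{i=1}^k\zeta_i(\ell_i+\ell_i')+A(\ell_0'+\ell_{\bar k}+\ell_{\bar k}')\\
&\le C(1+\Gamma)Y^2\big(\bar k^{1/2+\kappa}+w^{1/2}\bar k^{1+\kappa}\big).
\end{align*}
Put $\bar\Lambda=\Lambda(x)+w$. Since $\Lambda(x)\ge A^{-1}w\sum_{i=1}^k\ell_i$, we have $\bar k\le CY\bar\Lambda/w$. Therefore
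\begin{align*}
\big|\sqrt{\Lambda(x)}-\sqrt{\Lambda(x')}\big|
&\le\sqrt w+\bar\Lambda^{-1/2}|\Lambda(x)-\Lambda(x')|\\
&\le C(1+\Gamma)Y^4(1+\bar\Lambda)\,w^{1/2-\kappa}.
\end{align*}

\emph{Step 4.}
The variable $\bar\Lambda\le1+AL^x_A$ has bounded moments, and $\frac12-\kappa>\alpha$. By Kolmogorov's criterion, the $\alpha$-H\"older constant $Z_i$ of $\sqrt\Lambda/(1+\Gamma)$ on $[i,i+1]$ has moments bounded uniformly in $i\in\mathbb Z$. It vanishes unless $B^*:=\sup_{[0,A]}|B|\ge|i|-1$. Hence $Z=1+B^*+\sum_iZ_i$ has the required properties.
\end{proof}

\subsection{A Lipschitz estimate for the square root of an average}
The next lemma is deterministic. Its last step is a variant of Glaeser's argument for square roots of nonnegative functions \cite{Gla63}.

\begin{lemma}\label{lem:lip}
Let $K\ge1$. Let $\phi\ge0$ vanish outside $[-K,K]$ and have $\alpha$-H\"older constant at most $K$. Let $\chi$ be continuous, with $|\chi(y)-\chi(y')|\le|y-y'|^\theta(\mu(y)+\mu(y'))$ for all $y\ne y'$. Then $p(y)=\|\chi(\cdot+y)\phi\|_2$ is Lipschitz on $[-1,1]$, with constant at most
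\[
CK^2\|\mu\|_{L^2[-K-1,K+1]} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.}
Write $\mathsf m=\|\mu\|_{L^2[-K-1,K+1]}$. Let $\pi:\R\to[-K-1,K+1]$ be the periodic map with slopes $\pm1$ that is the identity on $[-K-1,K+1]$. Replace $\chi$ and $\mu$ by $\chi\circ\pi$ and $\mu\circ\pi$. This preserves the hypothesis and does not change $p$ on $[-1,1]$. Now $p$ is periodic, and the $L^2$ norm of $\mu$ on any interval of length $2K+2$ is at most $2\mathsf m$. Since $\|\phi\|_\infty\le K^2$,
\begin{equation}\label{eq:unit}
|p(y+1)-p(y)|\le CK^2\mathsf m .
\end{equation}

\emph{Step 2.}
Let $q=p^2$ and $0<|w|\le1$. A change of variables shows that $2q(y)-q(y+w)-q(y-w)$ equals
\[
\int\big(\chi(x+y+w)^2-\chi(x+y)^2\big)\big(\phi(x+w)^2-\phi(x)^2\big)\dd x .
\]
Factor both differences of squares. The product of the two differences has $L^2$ norm at most $CK\mathsf m|w|^{\theta+\alpha}$. The product of the two sums has $L^2$ norm at most $p(y-w)+2p(y)+p(y+w)$. Writing $p^*(y,w)=\max_{|y'-y|\le|w|}p(y')$, we obtain
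\[
|q(y+w)-2q(y)+q(y-w)|\le CK\mathsf m|w|^{\theta+\alpha}p^*(y,w).
\]
So the difference quotients $Q_w(y)=(q(y+w)-q(y))/w$ satisfy
\[
|Q_w(y)-Q_{w/2}(y)|\le CK\mathsf m|w|^{\theta+\alpha-1}p^*(y,w).
\]
As $\theta+\alpha>1$, the functions $Q_{2^{-k}w}$ converge uniformly. Their limit is continuous and is the distributional derivative of $q$. Thus $q$ is continuously differentiable, and
\begin{equation}\label{eq:taylor}
|q(y+w)-q(y)-wq'(y)|\le B|w|\,p^*(y,w),\qquad B=CK\mathsf m .
\end{equation}

\emph{Step 3.}
Let $\eta>0$ and $P=\sqrt{q+\eta}$. By periodicity, $L=\max|P'|$ is attained at some point $y$, and we may assume $L>0$. At this point $|q'(y)|=2LP(y)$.

Suppose first that $P(y)\le L$. Take $|w|=P(y)/L$, with the sign that makes $wq'(y)$ negative. Then $p^*(y,w)\le2P(y)$, and \eqref{eq:taylor} gives
\[
0\le P(y+w)^2\le P(y)^2-2P(y)^2+2BP(y)^2/L .
\]
Hence $L\le2B$.

Suppose next that $P(y)>L$. Take $w=1$. Again $p^*(y,w)\le2P(y)$, so
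\[
2LP(y)\le3P(y)\,|p(y+1)-p(y)|+2BP(y).
\]
By \eqref{eq:unit}, we have $L\le CK^2\mathsf m$ in both cases. Finally let $\eta\downarrow0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:avg}}
\begin{proof}
Fix $a$. Call an interval $I\subset[0,1]$ \emph{admissible with depth $\tau$} if $\tau\le t(a,b)\le2\tau$ for all $b\in I$. Its length $\ell$ is then at most $\tau$. In Steps 1 and 2 we fix such an interval, with $\ell>0$, and put $r=\sqrt{\ell\tau}$.

\emph{Step 1.}
We check the hypotheses of Lemma \ref{lem:occ} for
\[
X_s=r^{-1}\big(u(a,b_I+\ell s)-u(a,b_I)\big),\qquad s\in[0,1].
\]
By \eqref{eq:red}, this is a semimartingale for the second filtration. Its drift is bounded by $C\ell/r\le C$. Its quadratic variation has density $\rho_s=V(b_I+\ell s)/\tau$, where
\[
V(b)=\int_{1-b}^a\sigma(u(a',b))^2\dd a' .
\]
On $\Omega_a$, we have $u(a',b)\in U$ whenever $a'\le a$ and $0\le t(a',b)\le t_0$. By \eqref{eq:U} it follows that $c\tau\le V\le C\tau$ on $I$, that is, $c\le\rho\le C$.

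To bound the H\"older constant $\Gamma$ of $\rho$, let $\Theta(b)=\int_{1-b}^a\bar m(u(a',b))\dd a'$. On $\Omega_a$, for $b,b'\in I$,
\begin{equation}\label{eq:V}
|V(b)-V(b')|\le C|b-b'|+C|b-b'|^{\alpha\theta}\big(\Theta(b)+\Theta(b')\big).
\end{equation}
We claim that $\|\Theta(b)\1_{\Omega_a}\|_{L^p}\le C_p\tau$. The part of the integral where $t\le t_0$ is at most $C\tau$ by \eqref{eq:U}. The remaining part is present only if $\tau\ge t_0/2$. There, on $\Omega_a$, the quadratic variation of the $\F^1$-semimartingale $u(\cdot,b)$ has density at least $c$, by the argument used for $V$. So this part is at most $C\int_{-R}^R\bar m(y)L^y\dd y$, where $L^y$ is the local time of $u(\cdot,b)$ up to time $a$. By Tanaka's formula and Lemma \ref{lem:mom}, the moments of $L^y$ are bounded uniformly. This proves the claim.

Since $\ell\le\tau\le1$, inequality \eqref{eq:V} now gives
\[
\|(\rho_s-\rho_{s'})\1_{\Omega_a}\|_{L^p}\le C_p|s-s'|^{\alpha\theta}.
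\]
As $\alpha\theta>\frac14$, Kolmogorov's criterion bounds all moments of $\Gamma\1_{\Omega_a}$. By Lemma \ref{lem:occ}, on $\Omega_a$ the process $X$ has an occupation density $\phi^2$, and $\phi$ satisfies the hypothesis of Lemma \ref{lem:lip} with $K=K_I:=(1+\Gamma)Z$. The moments of $K_I\1_{\Omega_a}$ are bounded uniformly in $a$ and $I$.

\emph{Step 2.}
Fix $y_0\in\R$, and let $x_0=u(a,b_I)+y_0$. Put $\chi(x)=\bar\sigma(x_0+rx)$ and $\mu(x)=r^\theta\bar m(x_0+rx)$. Then $p_I(a,y_0+ry)=\sqrt\ell\,\|\chi(\cdot+y)\phi\|_2$. By Lemma \ref{lem:lip}, the function $p_I(a,\cdot)$ is locally Lipschitz, and for almost every $y_0$,
\[
|\partial_yp_I(a,y_0)|^2\le CK_I^4\,\ell\,r^{2\theta-3}\int_{|x-x_0|\le2K_Ir}\bar m(x)^2\dd x .
\]
Integrate this over $y_0$ between $y$ and $y'$, and let $w=|y-y'|$. Each $x$ is counted with weight at most $w\wedge4K_Ir$. Only points within $w+2K_Ir$ of $u(a,b_I)+y$ are counted. The product of these two lengths is at most $6K_Irw$. Since $\ell r^{2\theta-2}=\ell^\theta\tau^{\theta-1}$, the Cauchy-Schwarz inequality gives
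\begin{equation}\label{eq:adm}
|p_I(a,y)-p_I(a,y')|^2\le CK_I^5\,\ell^\theta\tau^{\theta-1}\,\mathcal M_r\big(u(a,b_I)+y\big)\,|y-y'|^2 .
\end{equation}

\emph{Step 3.}
Let $J\in\D_j$ with $j\ge j_0$, and write $t_J=t_J(a)$.

If $t_J\ge t_0$, then $J$ is admissible with depth $t_J/2$. In this case $r\ge c2^{-j/2}$, and hence $\mathcal M_r\le CM_j$. We apply \eqref{eq:adm} directly, and set $K_J'=K_J^5$.

If $0<t_J<t_0$, we split the part of $J$ where $t>0$ into the intervals
\[
I_\nu=\{b\in J: 2^{-\nu-1}t_J\le t(a,b)<2^{-\nu}t_J\},\qquad \nu\ge0,
\]
omitting the empty ones. The interval $I_\nu$ is admissible with depth $2^{-\nu-1}t_J$. Its length is at most $2^{1-\nu}2^{-j}$, because pieces with $\nu\ge1$ occur only if $t_J\le2^{1-j}$. If $|y|\le2Rt_0^\alpha$, then $u(a,b_{I_\nu})+y\in U$, so the maximal function in \eqref{eq:adm} is bounded. As $p_J$ is the $\ell^2$ norm of $(p_{I_\nu})_\nu$,
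\[
|p_J(a,y)-p_J(a,y')|^2\le CK'_J\,2^{-j\theta}t_J^{\theta-1}|y-y'|^2,\qquad K_J':=\sum_\nu2^{-\nu(2\theta-1)}K_{I_\nu}^5 .
\]

Since $\theta>\frac12$, the moments of $K'_J\1_{\Omega_a}$ are bounded uniformly in both cases. Thus the asserted inequalities hold with the constant $C\sup_j2^{-j\eps}\max_{J\in\D_j}K_J'$. On $\Omega_a$, its $p$-th moment is at most $C_p\sum_j2^{j(1-p\eps)}$, which is finite for $p>1/\eps$. Finally, define $K(a)$ on $\Omega_a$ as the smallest constant for which the inequalities hold, and put $K(a)=0$ elsewhere. This variable is $\F_a^1$-measurable.
\end{proof}

\section{Proofs of Propositions \ref{prop:coupling} and \ref{prop:conv}}\label{sec:conv}

\subsection{The rotation of the noise}
We first record how the norm $\|\cdot\|_*$ will be estimated.

\begin{lemma}\label{lem:norm}
Let $0\le j\le n$, and let $\mu$ be a finite measure on $[0,1)$. Let $h$ be a random function that is constant on the intervals of $\D_n$ and vanishes at the left endpoint of each $J\in\D_j$. Suppose that $\E|h(b)-h(b')|^2\le\mu(I)$ whenever $b,b'\in I\in\D_k$ and $j\le k\le n$. Then
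\[
\E\|h\|_*^2\le C2^{-j/2}\mu([0,1)).
\]
\end{lemma}

\begin{proof}
The levels $k\le j$ contribute at most $2^{j/2}\E\|h\|_2^2\le2^{-j/2}\mu([0,1))$. For $k>j$,
\[
\E\|(\Pi_k-\Pi_{k-1})h\|_2^2\le\E\|h-\Pi_{k-1}h\|_2^2\le2^{1-k}\mu([0,1)).
\]
Multiply by $2^{k/2}$ and sum over $k>j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coupling}]
\emph{Step 1.}
Let $d(s,s')^2$ be the minimum of $\E\|S(s',O\xi)-S(s,\xi)\|_*^2$ over orthogonal matrices $O$. We are minimizing a jointly continuous function over a compact group, so $d$ is continuous and a minimizer can be chosen in a Borel way. By the rotation invariance of $\xi$, the function $d$ satisfies the triangle inequality and does not depend on the signs of the entries. We may therefore assume that all entries of $s$ and $s'$ are positive. Define
\[
s^j=\sum_{J\in\D_j}\frac{|s'_J|}{|s_J|}\,s_J,\qquad 0\le j\le n.
\]
Then $s^n=s'$ and $|s^j-s|=H_j$. Consequently $|s^{j+1}-s^j|\le2H_{j+1}$. Taking $O$ to be the identity and using Lemma \ref{lem:norm} with $j=0$, we get $d(s,s^0)\le CH_0$.

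\emph{Step 2.}
Fix $j<n$ and $J\in\D_j$. The vectors $x=s^j_J$ and $y=s^{j+1}_J$ have the same length. Let $O$ act on the coordinates in $J$ by the plane rotation with $O^{\mathsf T}y=x$, or by the identity if $x=y$. On these coordinates, the operator norm of $O-\mathrm{Id}$ is $|x-y|/|y|$. Doing this for every $J$ defines an orthogonal matrix $O$.

For a set $I\subset J$ of indices,
\[
\sum_{l\in I}\big(y_l(O\xi)_l-x_l\xi_l\big)=\langle O^{\mathsf T}y_I-x_I,\xi\rangle .
\]
This vanishes when $I=J$. In general its variance is at most
\[
\mu(I):=2\frac{|x-y|^2}{|y|^2}|y_I|^2+2|(y-x)_I|^2 .
\]
The set function $\mu$ is additive, and $\mu(J)=4|x-y|^2$. By Lemma \ref{lem:norm},
\[
d(s^j,s^{j+1})\le C2^{-j/4}|s^{j+1}-s^j|\le C2^{-j/4}H_{j+1}.
\]
Summing over $j$ completes the proof.
\end{proof}

\subsection{The convergence of the scheme}
\begin{proof}[Proof of Proposition \ref{prop:conv}]
\emph{Step 1.}
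We construct $v=v^n$ from the noise of $u$. Let $\F_i=\F^1_{a_i}$, and let $\xi_i\in\R^N$ have entries $\delta^{-1}W((a_i,a_{i+1}]\times[b_l,b_{l+1}))$. By (S1), this is a standard Gaussian vector independent of $\F_i$. Suppose that $v$ has been defined up to time $a_i$. Define $s_i,s_i'\in\R^N$ by
\[
s_{il}=\sqrt\delta\,\1_D(a_i,b_l)\,\sigma(u(a_i,b_l)),\qquad s'_{il}=\sqrt\delta\,\1_D(a_i,b_l)\,\sigma(v(a_i,b_l)),
\]
and use $\xi_i'=O(s_i,s_i')\xi_i$ in \eqref{eq:scheme}. The rotation is $\F_i$-measurable, so the $\xi_i'$ are independent standard Gaussian vectors. Hence $v$ has the law of $v^n$.

Let $h_i$ be the function equal to $(v-u)(a_i,b_l)$ on $[b_l,b_{l+1})$. Then $(h_i)$ is a square integrable martingale with $h_0=0$, and
\begin{equation}\label{eq:incr}
h_{i+1}-h_i=\sqrt\delta\,\big(S(s_i',\xi_i')-S(s_i,\xi_i)\big)-e_i .
\end{equation}
Here $e_i(b_l)$ is the integral against $W$, over $(a_i,a_{i+1}]\times[0,b_l)$, of the difference between $\1_D\sigma(u)$ and its value at the lower left corner of the grid cell. This difference tends to zero in $L^2(\mathbb P\otimes\mathrm{Leb})$, by continuity and Lemma \ref{lem:mom}. So Lemma \ref{lem:norm} with $j=0$ gives
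\begin{equation}\label{eq:err}
\sum_{i<N}\E\|e_i\|_*^2\xrightarrow[n\to\infty]{}0 .
\end{equation}

\emph{Step 2.}
Fix $R$ as in Subsection \ref{sec:avg}, fix $R'\ge1$, and let $p=(1+\eps)/\eps$. Let $\iota$ be the first $i<N$ at which one of the conditions
\[
\|u\|_{\alpha,a_i}\le R,\qquad \|v\|_{\alpha,a_i}\le R,\qquad \delta\sum_{i'\le i}K(a_{i'})^{2p}\le R'
\]
fails, and let $\iota=N$ if there is no such $i$. This is a stopping time. By Lemma \ref{lem:mom} and Proposition \ref{prop:avg}, we can make $\sup_n\mathbb P(\iota<N)$ arbitrarily small by choosing first $R$ and then $R'$ large. From now on constants may also depend on $R'$, and we assume $n\ge j_0$.

Put $\mathcal E_i=\E\|h_{i\wedge\iota}\|_*^2$, which is nondecreasing in $i$. It suffices to prove that
\begin{equation}\label{eq:goal}
\mathcal E_N\xrightarrow[n\to\infty]{}0 .
\end{equation}
Indeed, \eqref{eq:goal} implies that $\delta\sum_{i<N}\|h_i\|_2^2\to0$ in probability. The H\"older norms of $v^n-u$ are tight, so uniform convergence in probability follows.

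\emph{Step 3.}
We estimate $H_k(s_i,s_i')$ for $i<\iota$. For $J\in\D_j$ with $j_0\le j\le n$, write $t_J=t_J(a_i)$ and define
\[
w_J(i)=M_j\big(v(a_i,b_J)\big)\1_{\{t_J\ge t_0\}}+t_J^{\theta-1}\1_{\{0<t_J<t_0\}} .
\]
Let $y$ be the value of $\Pi_jh_i$ on $J$. If $t_J<t_0$, then $|y|\le2Rt_0^\alpha$, because $h_i$ vanishes at the grid points with $t\le0$. In all cases,
\[
|u(a_i,b_J)+y-v(a_i,b_J)|=|y-h_i(b_J)|\le2R\,2^{-j\alpha}.
\]
Hence Proposition \ref{prop:avg} and \eqref{eq:M} give, for this $y$ and every $y'$,
\begin{equation}\label{eq:one}
|p_J(a_i,y)-p_J(a_i,y')|^2\le CK(a_i)\,w_J(i)\,2^{-j(\theta-2\eps)}|y-y'|^2 .
\end{equation}

For a function $\varphi$ and $I\in\D_k$, let $p_I[\varphi]$ be the $L^2(I)$ norm of $\1_D(a_i,\cdot)\,\bar\sigma(u(a_i,\cdot)+\varphi)$. In $\ell^2(\D_k)$, the vector $(|(s_i)_I|)_I$ is within $\omega_n$ of $(p_I[0])_I$, and $(|(s_i')_I|)_I$ is within $\omega_n$ of $(p_I[h_i])_I$. Here $\omega_n$ is the modulus of continuity of $\bar\sigma$ at $R\delta^\alpha$, so $\omega_n\to0$.

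Let $k\ge j_0$. We pass from $0$ to $h_i$ through the functions $\Pi_kh_i,\dots,\Pi_nh_i=h_i$. For $j\ge k$, the number $p_I[\varphi]$ is the $\ell^2$ norm of the numbers $p_J[\varphi]$ with $J\in\D_j$ and $J\subset I$. The triangle inequality and \eqref{eq:one} therefore yield
\begin{equation}\label{eq:H}
H_k(s_i,s_i')\le2\omega_n+C\,T_{k,i}(\Pi_kh_i)+C\sum_{j=k+1}^nT_{j,i}\big((\Pi_j-\Pi_{j-1})h_i\big),
\end{equation}
where, for a function $\varphi$ that is constant on the intervals of $\D_j$,
\[
T_{j,i}(\varphi)^2=2^{-j(\theta-2\eps)}K(a_i)\sum_{J\in\D_j}w_J(i)\,\varphi(b_J)^2 .
\]

\emph{Step 4.}
We claim that, for all $i$ and all $J\in\D_j$ with $j_0\le j\le n$,
\begin{equation}\label{eq:pot}
\E\Big[\delta\sum_{i\le i'<\iota}w_J(i')^{1+\eps}\Bigm|\F_i\Big]\le C2^{j\eps}.
\end{equation}
The numbers $t_J(a_{i'})$ are distinct multiples of $\delta$, and $(1-\theta)(1+\eps)<1$. So the terms with $t_J<t_0$ contribute at most $C$.

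For the other terms, let $V_i=v(a_i,b_J)$. On $\{i<\iota\}$, given $\F_i$, the increment $V_{i+1}-V_i$ is Gaussian with mean $O(\delta)$ and variance at most $C\delta$. If $t_J\ge t_0$, then $t(a_i,b_J)\ge t_0/2$, and by \eqref{eq:U} the variance is also at least $c\delta$.

Let $\Phi$ be a convex function with $\Phi''=M_j^{1+\eps}\1_{[-R-1,R+1]}$ and $\Phi'(0)=0$. By \eqref{eq:M}, we have $|\Phi'|\le C2^{j\eps}$, and $\Phi''\ge cM_j(V_i)^{1+\eps}$ within distance $\sqrt\delta$ of $V_i$. Taylor's formula gives, on $\{i<\iota\}$,
\[
\E\big[\Phi(V_{i+1})-\Phi(V_i)\mid\F_i\big]\ge c\,\delta\,M_j(V_i)^{1+\eps}\1_{\{t_J\ge t_0\}}-C\delta\,2^{j\eps}.
\]
Sum these inequalities up to time $\iota$. Since $\E[|V_\iota-V_i|\mid\F_i]\le C$ on $\{i<\iota\}$, we obtain \eqref{eq:pot}.

\emph{Step 5.}
Let $\eta\in(0,1)$, and fix $i_0<i_1\le N$ with $(i_1-i_0)\delta\le\eta$. For a process $X$, write
\[
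\win{X_i}^2=\E\Big[\delta\sum_{i_0\le i<i_1\wedge\iota}X_i^2\Big].
\]
By the definition of $\iota$, the sum of $\delta K(a_i)^p$ over $i_0\le i<i_1\wedge\iota$ is at most $\sqrt{\eta R'}$. H\"older's inequality and \eqref{eq:pot} then show that, for $i\ge i_0$,
\[
\E\Big[\delta\sum_{i\le i'<i_1\wedge\iota}K(a_{i'})w_J(i')\Bigm|\F_i\Big]\le C\eta^{1/(2p)}2^{j\eps}.
\]
Let $Y$ be a real square integrable martingale. Bound $Y_i^2$ by its running maximum from time $i_0$, write this maximum as the sum of its initial value and its increments, and exchange the two sums. The last display and Doob's inequality give
\[
\E\Big[\delta\sum_{i_0\le i<i_1\wedge\iota}K(a_i)w_J(i)Y_i^2\Big]\le C\eta^{1/(2p)}2^{j\eps}\,\E Y_{i_1\wedge\iota}^2 .
\]
Let $\Pi$ stand for $\Pi_j$ or for $\Pi_j-\Pi_{j-1}$. We apply this bound to $Y_i=\Pi h_i(b_J)$ and sum over $J\in\D_j$. With $\lambda$ as in \eqref{eq:exponents}, we get
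\[
\win{T_{j,i}(\Pi h_i)}\le C\eta^{1/(4p)}\,2^{j\lambda}\big(\E\|\Pi h_{i_1\wedge\iota}\|_2^2\big)^{1/2}.
\]
The last factor is at most $\mathcal E_{i_1}^{1/2}$ when $\Pi=\Pi_j$, and at most $2^{-j/4}\mathcal E_{i_1}^{1/2}$ when $\Pi=\Pi_j-\Pi_{j-1}$. Since $\lambda<\frac14$, we can sum over $j$ in \eqref{eq:H} and obtain
\begin{equation}\label{eq:Hwin}
\win{H_k(s_i,s_i')}\le2\omega_n+C\eta^{1/(4p)}\,2^{k\lambda}\,\mathcal E_{i_1}^{1/2}.
\end{equation}
As $H_k$ is nondecreasing in $k$, this also holds for $k<j_0$.

\emph{Final step.}
The increments of $h$ are orthogonal. By \eqref{eq:incr}, \eqref{eq:err} and Proposition \ref{prop:coupling}, applied conditionally on $\F_i$,
\[
\mathcal E_{i_1}\le\mathcal E_{i_0}+C\Big(\sum_{k=0}^n2^{-k/4}\win{H_k(s_i,s_i')}\Big)^2+o(1).
\]
Insert \eqref{eq:Hwin} and use $\lambda<\frac14$ once more. This gives
\[
\mathcal E_{i_1}\le\mathcal E_{i_0}+C\eta^{1/(2p)}\mathcal E_{i_1}+o(1),
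\]
where $o(1)\to0$ as $n\to\infty$, uniformly in $i_0$ and $i_1$. Choose $\eta$, independently of $n$, so that $C\eta^{1/(2p)}\le\frac12$. Then $\mathcal E_{i_1}\le2\mathcal E_{i_0}+o(1)$. For large $n$, at most $2/\eta+1$ such windows cover $\{0,\dots,N\}$. Since $\mathcal E_0=0$, this proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the weak existence part of Theorem \ref{thm:main}}\label{sec:exist}

This part is a standard compactness argument, as in \cite{Yeh85}, and uses only (A1).

\begin{proof}
Choose Lipschitz functions $\sigma_k\to\sigma$, locally uniformly, that satisfy (A1) with a common constant. Picard iteration gives a solution $u_k$ for $\sigma_k$ such that $u_k(z)$ is a function of the noise in $C(z)$; see \cite{CN88,Wal86}. In particular (S1) holds.

Identify $W$ with the continuous field $z\mapsto W(C(z))$. By Lemma \ref{lem:mom}, applied on each cone, the pairs $(u_k,W)$ are tight in $\mathcal C(\mathbb H)^2$. By Skorokhod's theorem, copies $(u_k,W_k)$ of them converge almost surely along a subsequence to a pair $(u,W)$. Independence is preserved in the limit, so $(u,W)$ satisfies (S1).

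Fix $z$. For a fixed mesh, the Riemann sums for $\int_{C(z)}\sigma_k(u_k)\dd W_k$ converge almost surely to those for $\int_{C(z)}\sigma(u)\dd W$. As the mesh tends to zero, the sums converge in $L^2$ to the integrals, uniformly in $k$. This follows from the It\^o isometry, Lemma \ref{lem:mom} and the local equicontinuity of $(\sigma_k)$. Hence $(u,W)$ satisfies (S2).
\end{proof}

\begin{remark}
The limiting argument works for arbitrary solutions with continuous coefficients $\sigma_k\to\sigma$ of uniformly linear growth. Under (A1)--(A3), all such approximations therefore converge in law to the same limit. This includes the vanishing noise approximation $\sigma_k=\sqrt{\sigma^2+1/k}$ when $\sigma\ge0$.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:mom}}\label{sec:app}

\begin{proof}
Let $p\ge2$ and $L>\|u^0\|_\infty$. Let $\varrho$ be the first $a$ for which $\sup_b|u(a,b)|\ge L$. This is an $\F^1$-stopping time, and $\Psi(a)=\sup_b\E|u(a\wedge\varrho,b)|^p$ is bounded. By \eqref{eq:red}, (A1) and the Burkholder inequality,
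\[
\Psi(a)\le C+C\int_0^a\Psi(a')\dd a' .
\]
Apply Gronwall's lemma and let $L\to\infty$. This gives $\sup_z\E|u(z)|^p\le C$.

The increment $(u-u^0)(z)-(u-u^0)(z')$ is an integral of $\pm\sigma(u)$ over a set of area at most $C|z-z'|$. The Burkholder and H\"older inequalities give
\[
\E|u(z)-u(z')|^p\le C|z-z'|^{p/2}.
\]
The sums in \eqref{eq:scheme} are martingales in $i$. So the discrete versions of the same inequalities give these bounds for $v^n$ on the grid, and bilinear interpolation extends them to the square. Since $p$ is arbitrary and $\alpha<\frac12$, Kolmogorov's criterion completes the proof.
\end{proof}

\end{document}
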